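\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbf{E}\,}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Leq}{\stackrel{\mathcal{L}}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dks}{d_{\mathrm{KS}}}
\newcommand{\Quicksort}{\texttt{Quicksort}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Quicksort Convergence Rates by Hand}

\vspace{4ex}
{\sl ABSTRACT}
\end{center}

Let $Y_n$ be the number of comparisons made by \Quicksort{} on $n$ keys,
centered and divided by~$n$, and let $Y$ be its limit in law. Fill and Janson
proved that $d_2(Y_n,Y)<2n^{-1/2}$ for every~$n$, relying on a computer for the
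constant. We give a short proof, with no machine computation, of the slightly
stronger bound $2n^{-1/2}-\frac43n^{-1}$. The same coupling writes the error as
a martingale with $2n+1$ steps. This gives their rate $O(n^{-1/2})$ in all the
$d_p$-metrics at once, and hence their rate $O(n^{\eps-(1/2)})$ in
Kolmogorov--Smirnov distance.

\bigskip
{\small
\noindent\emph{AMS subject classifications.} Primary 68W40; secondary 68P10,
60F05, 60G42.

\medskip
\noindent\emph{} }

\section{Introduction and summary}\label{S:intro}

This paper simplifies the proofs of the Fill--Janson rates of
convergence~\cite{FJ} in the limit theorem for \Quicksort. We first recall the
setting and the earlier work, and then say what changes.

The number $X_n$ of comparisons needed to sort $n$ distinct keys with uniformly
random pivots satisfies $X_0=0$ and
\begin{equation}\label{rec}
X_n\Leq X_I+X^*_{n-1-I}+n-1,\qquad n\ge1.
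\end{equation}
Here $I$ is uniform on $\{0,\dots,n-1\}$, the sequence $(X_k^*)$ is a copy of
$(X_k)$, and these three objects are independent. The mean of $X_n$ is
$\mu_n=2(n+1)H_n-4n$, with $H_n:=\sum_{k=1}^n1/k$. By theorems of
R\'egnier~\cite{Reg} and R\"osler~\cite{Roe}, $Y_n:=(X_n-\mu_n)/n$ has a limit
$Y$ in law, and
\begin{equation}\label{fix}
Y\Leq UY+(1-U)Y^*+C(U),\qquad C(u):=1+2u\ln u+2(1-u)\ln(1-u),
\end{equation}
with $U$ uniform on $(0,1)$, $Y^*$ a copy of $Y$, and $U,Y,Y^*$ independent.
All moments of $Y$ are finite, $\EE Y=0$, and
$\sigma^2:=\Var Y=7-\frac23\pi^2$; see~\cite{Roe}. In particular
$\sigma<\frac23$.

Write $d_p(Y_n,Y)$ for the infimum of $\|Y_n-Y\|_p$ over all couplings. The main
theorem of Fill and Janson \cite[Theorem~2.1]{FJ} is
\begin{equation}\label{main}
d_2(Y_n,Y)<2n^{-1/2},\qquad n\ge1.
\end{equation}
They derive a nonlinear recursive inequality for the distances, solve its linear
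part, and obtain \eqref{main} with the constant~$8$. To reach~$2$ they evaluate
the recursion by computer for $n\le100$, estimate the tails of its sums, and
feed the result back twice. A double induction on $p$ and $n$, starting from
\eqref{main}, then gives $d_p(Y_n,Y)=O(n^{-1/2})$.

We know of no other proof of \eqref{main}. Neininger and
R\"uschendorf~\cite{NR} found the exact order $(\ln n)/n$ in a different metric,
Zolotarev's~$\zeta_3$. Bindjeme and Fill~\cite{BF} showed that R\'egnier's
martingale is at $L^2$-distance asymptotic to $(2n^{-1}\ln n)^{1/2}$ from its
limit, so that coupling does not give \eqref{main}. For optimal \Quicksort{}
with two, three or four pivots, Holmgren et al.~\cite{HIKLN} obtain
$O(n^{\eps-(1/2)})$ in~$d_p$.

In Section~\ref{S:d2} we prove \eqref{main}. We keep the starting point
of~\cite{Roe} and~\cite{FJ}: one uniform variable drives both \eqref{rec} and
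\eqref{fix}, and the squared error splits into three orthogonal parts. Two
observations replace everything after that. First, the discrepancy between the
two toll terms is a centered variable, whose variance we can split within and
between the values of~$I$. This lowers the bound on it from about $44$
in~\cite{FJ} to~$\frac52$. Second, with that bound, the stronger estimate
$2n^{-1/2}-\frac43n^{-1}$ follows by a single induction, started from the sizes
$n\le2$ for which $X_n$ is constant. No recurrence has to be solved or tabulated.

In Section~\ref{S:dp} we obtain $d_p(Y_n,Y)=O(n^{-1/2})$
\cite[Theorem~3.1]{FJ} by summing the errors over the recursive calls of the
algorithm. There is no induction on~$p$, and $p=2$ is not a special case.
Section~\ref{S:KS} deduces the Kolmogorov--Smirnov rate \cite[Theorem~5.2]{FJ}.
No result of~\cite{FJ} is assumed. We do not improve the orders of these bounds.

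\subsection{Preliminaries}\label{S:prel}

We construct pairs $(Z_n,W_n)$ with $Z_n\Leq X_n-\mu_n$ and $W_n\Leq Y$.
Let $(Z_0,W_0):=(0,Y)$. For $n\ge1$, take the family $(Z_k,W_k)_{k<n}$, a copy
$(Z_k^*,W_k^*)_{k<n}$ of it, and a uniform variable $U$, all three independent.
Put
\[
I:=\lfloor nU\rfloor,\qquad I^*:=n-1-I,\qquad V:=nU-I,
\]
so that each of $(I,V)$ and $(I^*,1-V)$ is uniform on
$\{0,\dots,n-1\}\times[0,1]$. With $c_n(k):=n-1+\mu_k+\mu_{n-1-k}-\mu_n$, define
\[
Z_n:=Z_I+Z^*_{I^*}+c_n(I),\qquad W_n:=UW_I+(1-U)W^*_{I^*}+C(U).
\]
The law of $Z_n$ is correct by \eqref{rec}. That of $W_n$ is correct by
\eqref{fix}, because given $U$ the variables $W_I$ and $W^*_{I^*}$ are
independent copies of~$Y$. Taking means shows that $\EE c_n(I)=\EE C(U)=0$.

For $t\ge0$ let
\[
D_n(t):=Z_n-(n+t)W_n,\qquad \delta_n(u):=c_n(\lfloor nu\rfloor)-nC(u),
\]
and define $D_k^*$ likewise from the starred pairs. Then $\EE D_n(t)=0$ and
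\begin{equation}\label{couple}
d_p(Y_n,Y)\le n^{-1}\|D_n(0)\|_p.
\end{equation}
Since $nU=I+V$ and $n(1-U)=I^*+1-V$, the definitions give, for $n\ge1$,
\begin{equation}\label{key}
D_n(t)=D_I(Ut+V)+D^*_{I^*}\bigl((1-U)t+1-V\bigr)+\delta_n(U)-tC(U).
\end{equation}

We shall also use two classical inequalities. Wirtinger's inequality states that
an absolutely continuous function $g$ on an interval of length~$1$, with
average~$\bar g$, satisfies $\int(g-\bar g)^2\le\pi^{-2}\int(g')^2$. The
expansion of the harmonic numbers \cite[Section~1.2.7]{Knuth} gives, for $k\ge1$,
\begin{equation}\label{harm}
0<H_k-\ln k-\gamma<\frac1{2k}-\frac1{12k^2}+\frac1{120k^4}
\le\frac1{2k}-\frac{0.075}{k^2}.
\end{equation}

\section{The bound on $d_2(Y_n,Y)$}\label{S:d2}

The following theorem contains \eqref{main}.

\begin{theorem}\label{T:d2}
We have $\displaystyle d_2(Y_n,Y)<\frac2{\sqrt n}-\frac4{3n}$ for every $n\ge1$.
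\end{theorem}

\begin{proof}
Set
\[
a_n:=\|D_n(0)\|_2,\qquad S_n:=2\sum_{k=0}^{n-1}\int_0^1\|D_k(v)\|_2^2\,dv.
\]
By \eqref{couple}, it is enough to show that $a_n<2\sqrt n-\frac43$. Take $t=0$
in \eqref{key}. Conditionally on~$U$, the first two terms on the right are
independent and centered, so
\begin{equation}\label{square}
a_n^2=\frac{S_n}{n}+\|\delta_n(U)\|_2^2.
\end{equation}
The last term is controlled by a lemma, proved at the end of this section. Its
second assertion is needed only in Section~\ref{S:dp}.

\begin{lemma}\label{L:toll}
For $n\ge2$ we have $\|\delta_n(U)\|_2^2\le\frac52-\frac2n$. Moreover,
$\sup_{n\ge1}\|\delta_n(U)\|_p<\infty$ for each $1\le p<\infty$.
\end{lemma}

For $k\le2$ we have $Z_k=0$, and so $\|D_k(v)\|_2=(k+v)\sigma$. Thus
$a_1<\frac23$ and $a_2<\frac43<2\sqrt2-\frac43$, as required, and
$S_3=18\sigma^2<8$. We show by induction that
\begin{equation}\label{hyp}
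S_n\le s(n):=4n^2-\tfrac{16}3n^{3/2}-\tfrac34n+2,\qquad n\ge3.
\end{equation}
This holds for $n=3$, since $s(3)=\frac{143}4-16\sqrt3>8$. If it holds for~$n$,
then \eqref{square} and the lemma give
\begin{equation}\label{goal}
a_n^2\le4n-\tfrac{16}3\sqrt n+\tfrac74<\bigl(2\sqrt n-\tfrac43\bigr)^2.
\end{equation}
As $\|D_n(v)\|_2\le a_n+\sigma v$, it follows that
\[
S_{n+1}-S_n\le2\int_0^1\bigl(2\sqrt n-\tfrac43+\tfrac23v\bigr)^2dv
=8n-8\sqrt n+\tfrac{56}{27}.
\]
On the other hand, $\sqrt{n+v}\le\sqrt n+v/(2\sqrt n)$ gives
\[
s(n+1)-s(n)=8n+\tfrac{13}4-8\int_0^1\sqrt{n+v}\,dv
\ge8n-8\sqrt n+\tfrac{13}4-\tfrac2{\sqrt n}.
\]
Since $\frac{13}4-\frac{56}{27}>\frac76>\frac2{\sqrt3}$, we get \eqref{hyp} for
$n+1$. Hence \eqref{goal} holds for all $n\ge3$.
\end{proof}

\begin{remark}
The correction $\frac43$ is what absorbs the term $\sigma v$. Inserting a trial
bound $a_k\le2\sqrt k-b$ into $S_n/n$ produces
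$4n-\frac{16}3(b-\frac13)\sqrt n+O(1)$, while the target is
$4n-4b\sqrt n+O(1)$. The two agree when $b=\frac43$. The function $s$ is then
read off from \eqref{square}.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{L:toll}]
Since $\delta_1=-C$ is bounded, we may assume $n\ge2$. Let $G(x):=nC(x/n)$, so
that $G'(x)=2\ln x-2\ln(n-x)$, and let $g_k:=\int_k^{k+1}G$. Write
\[
\delta_n(U)=b_I-R,\qquad b_k:=c_n(k)-g_k,\qquad R:=G(nU)-g_I.
\]
Then $\EE(R\mid I)=0$ and $\EE b_I=0$, so
$\|\delta_n(U)\|_2^2=\EE R^2+\Var b_I$.

The variable $\frac12G'(nU)=\ln(U/(1-U))$ is standard logistic, with second
moment $\pi^2/3$. Wirtinger's inequality on each interval $[k,k+1]$ therefore
gives
\begin{equation}\label{within}
\EE R^2\le\pi^{-2}\,\EE G'(nU)^2=\tfrac43.
\end{equation}

We bound $\Var b_I$ through the increments of~$b$. Let $T$ have the triangular
density $1-|x|$ on $[-1,1]$. For $1\le k\le n-1$ we have
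$g_k-g_{k-1}=\EE G'(k+T)$. Also $\mu_k-\mu_{k-1}=2H_k-2$. By the symmetry
of~$T$,
\[
b_k-b_{k-1}=2(\eta_k-\eta_{n-k}),\qquad \eta_k:=H_k-\gamma-\EE\ln(k+T).
\]
The quantity $\ln k-\EE\ln(k+T)=-\frac12\EE\ln(1-T^2/k^2)$ is nonnegative. By
convexity it is at most $k^{-2}$ times its value at $k=1$, which is
$\frac32-2\ln2<0.115$. Adding \eqref{harm}, we get $0\le\eta_k\le0.54/k$, and so
\begin{equation}\label{incr}
|b_k-b_{k-1}|\le1.08/k,\qquad 1\le k\le r:=\lfloor n/2\rfloor.
\end{equation}

Let $J:=\min(I,I^*)\le r$, and let $J'$ be an independent copy of~$J$. By
symmetry $b_I=b_J$, and by \eqref{incr},
\begin{equation}\label{lip}
|b_J-b_{J'}|\le1.08\,|H_J-H_{J'}|.
\end{equation}
Since $1.08^2<\frac76$, taking second moments gives
$\Var b_I\le\frac76\Var L$, where
\[
L:=H_r-H_J=\sum_{k=1}^r\frac1k\,\mathbf 1\{J<k\}.
\]
Now $P(J<k)=2k/n$ for $k\le r$. Hence $\EE L=2r/n=:\theta$ and
\[
\EE L^2=\frac2n\sum_{j,k=1}^r\frac1{\max(j,k)}
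=\frac2n\sum_{k=1}^r\frac{2k-1}{k}\le2\theta-\frac2n.
\]
Thus $\Var L\le2\theta-\theta^2-\frac2n\le1-\frac2n$. Together with
\eqref{within}, this gives
\[
\|\delta_n(U)\|_2^2\le\tfrac43+\tfrac76\bigl(1-\tfrac2n\bigr)
\le\tfrac52-\tfrac2n.
\]

For general $p$, the inequality $|R|^p\le\int_I^{I+1}|G'|^p$ gives
$\|R\|_p\le\|C'(U)\|_p<\infty$. Jensen's inequality and \eqref{lip} give
$\|b_I\|_p\le\|b_J-b_{J'}\|_p\le2.16\,\|L\|_p$. Finally,
\[
0\le L\le1+\ln n-\ln(J+1)\le1-\ln\min(U,1-U),
\]
and the last variable lies in $L^p$ and does not depend on~$n$.
\end{proof}

\section{The bound on $d_p(Y_n,Y)$}\label{S:dp}

We now iterate \eqref{key} until all sublists are empty. The resulting sum is
modeled on R\"osler's series for $Y$ over the infinite binary tree
(\cite{Roe}; see also~\cite{BF}), but it has only $2n+1$ terms. We use
Burkholder's inequality \cite[Theorem~3.2]{Burk}: for $1<p<\infty$ there is a
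constant $B_p$ such that martingale differences $\xi_j$ satisfy
$\EE|\sum\xi_j|^p\le B_p\,\EE(\sum\xi_j^2)^{p/2}$.

\begin{theorem}\label{T:dp}
For each $1\le p<\infty$ there is a finite constant $K_p$ with
\[
d_p(Y_n,Y)\le n^{-1}\|D_n(0)\|_p\le K_p\,n^{-1/2},\qquad n\ge1.
\]
\end{theorem}

\begin{proof}
We may assume $p\ge2$. Read \eqref{key} as a recursive procedure whose calls
have a \emph{size} $m$ and an \emph{offset} $t$, starting from $(n,0)$. Number
the calls in depth-first order, and give call $j$, with parameters $(m_j,t_j)$,
a uniform variable $U_j$ and a copy $Y^{(j)}$ of~$Y$, all independent.

If $m_j=0$, the call contributes $\xi_j:=-t_jY^{(j)}$ and stops. If $m_j\ge1$,
it contributes $\xi_j:=\delta_{m_j}(U_j)-t_jC(U_j)$ and makes the two calls
\[
(I_j,\ U_jt_j+V_j)\qquad\text{and}\qquad
(m_j-1-I_j,\ (1-U_j)t_j+1-V_j),
\]
where $I_j$ and $V_j$ are the integer and fractional parts of $m_jU_j$. There
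are exactly $n$ calls of positive size, one for each pivot, and $n+1$ of size
zero. By \eqref{key},
\[
D_n(0)\Leq\xi_1+\dots+\xi_{2n+1}.
\]

Let $\Fc_j$ be generated by $(U_i,Y^{(i)})_{i\le j}$. The pair $(m_j,t_j)$ is
$\Fc_{j-1}$-measurable. Therefore $\EE(\xi_j\mid\Fc_{j-1})=0$ and, by
Lemma~\ref{L:toll}, $\EE(|\xi_j|^p\mid\Fc_{j-1})\le A_p(1+t_j^p)$ for a constant
$A_p$. Put $\tau:=(\EE\sum_jt_j^p)^{1/p}$, which is finite since
$0\le t_j\le n$. The inequalities of Burkholder and H\"older give
\begin{equation}\label{burk}
\EE|D_n(0)|^p\le B_p(2n+1)^{(p/2)-1}\sum_j\EE|\xi_j|^p
\le A_pB_p(2n+1)^{(p/2)-1}(2n+1+\tau^p).
\end{equation}

To bound $\tau$, note that $t_1=0$ and group the other calls by their parents.
Given $\Fc_{j-1}$ with $m_j\ge1$, the two offsets produced by call $j$ have the
same law, and each of $U_j$ and $V_j$ is uniform, with $p$th moment $1/(p+1)$.
So Minkowski's inequality, applied to the sum and the expectation together,
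gives
\[
\tau=\Bigl(2\,\EE\sum_{j:\,m_j\ge1}(U_jt_j+V_j)^p\Bigr)^{1/p}
\le\Bigl(\frac2{p+1}\Bigr)^{1/p}\bigl(\tau+n^{1/p}\bigr).
\]
Since $2/(p+1)<1$, we conclude that $\tau^p=O(n)$. The right side of
\eqref{burk} is then $O(n^{p/2})$, and \eqref{couple} completes the proof.
\end{proof}

\section{The rate in Kolmogorov--Smirnov distance}\label{S:KS}

Let $\dks(Y_n,Y):=\sup_x|P(Y_n\le x)-P(Y\le x)|$. The passage from $d_p$ to
$\dks$ is the standard one, also used in \cite[Section~5]{FJ}. As there, we need
the fact that $Y$ has a density bounded by~$16$ \cite[Theorem~3.3]{FJdens}.

\begin{theorem}\label{T:KS}
If $\eps>0$, then $\dks(Y_n,Y)=O(n^{\eps-(1/2)})$.
\end{theorem}

\begin{proof}
Use the coupling $(Z_n/n,W_n)$. For $h>0$, Markov's inequality and
Theorem~\ref{T:dp} give
\[
\dks(Y_n,Y)\le16h+P(|D_n(0)|>nh)\le16h+\bigl(K_p\,n^{-1/2}/h\bigr)^p.
\]
Choose $h=n^{\eps-(1/2)}$ and $p\ge\max(1,1/(2\eps))$. The last term is then
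$K_p^p\,n^{-\eps p}=O(n^{-1/2})$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BF}
P.~Bindjeme and J.~A. Fill.
Exact $L^2$-distance from the limit for QuickSort key comparisons (extended
abstract). \emph{DMTCS Proc.} \textbf{AQ} (2012), 339--348. arXiv:1201.6445.

\bibitem{Burk}
D.~L. Burkholder.
Distribution function inequalities for martingales.
\emph{Ann. Probab.} \textbf{1} (1973), 19--42.

\bibitem{FJdens}
J.~A. Fill and S.~Janson.
Smoothness and decay properties of the limiting Quicksort density function.
In \emph{Mathematics and Computer Science (Versailles, 2000)}, Birkh\"auser,
2000, 53--64. arXiv:math/0005235.

\bibitem{FJ}
J.~A. Fill and S.~Janson.
Quicksort asymptotics.
\emph{J. Algorithms} \textbf{44} (2002), 4--28. Results are numbered as in
arXiv:math/0105248.

\bibitem{HIKLN}
C.~Holmgren, J.~Ischebeck, D.~Krenn, F.~Lesny and R.~Neininger.
Probabilistic analysis of optimal multi-pivot QuickSort.
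arXiv:2503.22334 (2025).

\bibitem{Knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Vol.~1: Fundamental Algorithms}, 3rd ed.
Addison--Wesley, 1997.

\bibitem{NR}
R.~Neininger and L.~R\"uschendorf.
Rates of convergence for Quicksort.
\emph{J. Algorithms} \textbf{44} (2002), 52--62.

\bibitem{Reg}
M.~R\'egnier.
A limiting distribution for quicksort.
\emph{RAIRO Inform. Th\'eor. Appl.} \textbf{23} (1989), 335--343.

\bibitem{Roe}
U.~R\"osler.
A limit theorem for ``Quicksort''.
\emph{RAIRO Inform. Th\'eor. Appl.} \textbf{25} (1991), 85--100.

\end{thebibliography}

\end{document}
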